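\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[A zero-full law under continuum many bases]{A short proof of the zero-full law for the orbit of a point under continuum many bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K55; Secondary 11J83, 37E05}
\keywords{Beta-transformation, Parameter space, Shrinking target, Full cylinder}

\begin{abstract}
Let $T_{\beta}$ denote the beta-transformation, and fix a point $x\in(0,1]$, targets $x_{n}\in[0,1]$ and radii $\varphi(n)\in(0,1]$. L\"{u}, Wang and Wu proved that the inequality $|T^{n}_{\beta}x-x_{n}|<\varphi(n)$ has infinitely many solutions $n$ for almost no $\beta>1$ when $\sum\varphi(n)$ converges, and for almost every $\beta>1$ when it diverges. We give a short and elementary proof of this theorem in its full generality. The argument sorts the zeros of the function $\beta\mapsto T^{n}_{\beta}x$ by the time at which they first appear. It needs no symbolic dynamics, no comparison with a fixed base and no distortion estimate.
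\end{abstract}

\maketitle

\section{Introduction}

How the expansion of a given real number changes with the base is an old question in number theory; Bugeaud's book \cite{Bu} describes much of what is known. When the base runs through all real numbers $\beta>1$, the question can be asked for almost every base, and this is the setting of the present paper.

The expansion in base $\beta>1$ is generated by R\'{e}nyi's beta-transformation \cite{Re},
\begin{equation*}
    T_{\beta}y=\beta y-\lfloor\beta y\rfloor,\qquad y\in[0,1].
\end{equation*}
We keep the initial point fixed and let $\beta$ move in the {\em parameter space} $(1,+\infty)$. Blanchard \cite{Bl} sorted the parameters into five classes by the behaviour of the orbit of $1$. Schmeling then showed that density of the orbit is typical for the Lebesgue measure $\mathcal{L}$, whichever nonzero point one starts from.

\begin{theorem}[Schmeling, \cite{Sc}]
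Let $x\in(0,1]$. Then $\{T^{n}_{\beta}x\colon n\geq 1\}$ is dense in $[0,1]$ for all $\beta>1$ outside a set of Lebesgue measure zero.
\end{theorem}

To measure how fast the orbit approaches prescribed points, take a sequence $\{x_{n}\}_{n\geq 1}$ in $[0,1]$ and a function $\varphi\colon\mathbb{N}\rightarrow(0,1]$, and put
\begin{equation*}
    E_{x}(\{x_{n}\},\varphi)=\{\beta>1\colon |T^{n}_{\beta}x-x_{n}|<\varphi(n)\text{ for infinitely many } n\in\mathbb{N}\}.
\end{equation*}
This set has been studied from two points of view.
\begin{itemize}
  \item Its Hausdorff dimension was found by Persson \& Schmeling \cite{PeSc} for $x=1$ and $x_{n}\equiv 0$, by Li, Persson, Wang \& Wu \cite{LiPeWaWu} for $x=1$ and a constant target, and by L\"{u} \& Wu \cite{LuWu} for arbitrary $x$ and $\{x_{n}\}$. Aspenberg \& Persson \cite{AsPe} treated other families of expanding maps.
  \item Its Lebesgue measure was found by L\"{u} \& Wu \cite{LuWu2} for $x=1$ and $x_{n}\equiv 0$, and by L\"{u}, Wang \& Wu \cite{LuWaWu} in general.
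\end{itemize}
Our purpose is to give a simpler proof of the last result, which reads as follows.

\begin{theorem}[L\"{u}, Wang \& Wu, \cite{LuWaWu}]\label{T:main}
For every $x\in(0,1]$, every sequence $\{x_{n}\}_{n\geq 1}\subset[0,1]$ and every function $\varphi\colon\mathbb{N}\rightarrow(0,1]$,
\begin{align*}
    \sum_{n=1}^{\infty}\varphi(n)<+\infty\quad&\Longrightarrow\quad\mathcal{L}\big(E_{x}(\{x_{n}\},\varphi)\big)=0,\\
    \sum_{n=1}^{\infty}\varphi(n)=+\infty\quad&\Longrightarrow\quad\mathcal{L}\big((1,+\infty)\setminus E_{x}(\{x_{n}\},\varphi)\big)=0.
\end{align*}
\end{theorem}

The proof in \cite{LuWaWu} is the only earlier one that we know. Ours departs from it in three ways.
\begin{enumerate}
\item In \cite{LuWaWu}, cylinders in the parameter space are counted by comparing them with the admissible words of a fixed base. This requires Parry's admissibility criterion and a theorem on the proportion of full cylinders in a fixed base. Here the cylinders are the intervals between the zeros of $\beta\mapsto T^{n}_{\beta}x$, and digits are never used.

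\item Such a comparison is accurate only where the base is almost constant, which leads in \cite{LuWaWu} to a division into good and bad words and to distortion estimates. We give the cylinder of order $n$ with left endpoint $s$ the weight $s^{-n}$, and add the weights. Apart from the smallest one, each zero that first appears at time $k$ is the right endpoint of a full cylinder of order $k$, and the length of that cylinder controls the weight of the zero. Both our upper and our lower bounds come from this observation.

\item In \cite{LuWaWu}, the approximating sets are pruned to make them quasi-independent. We leave them intact and allow a summable error in the correlation estimate.
\end{enumerate}

Several ingredients are borrowed. Grouping cylinders by the time at which their endpoints appear is R\'{e}nyi's way of counting them for a fixed base \cite{Re}; we carry it out in the parameter space, with weights. That $T^{n}_{\beta}x$ has $\beta$-derivative of size $\beta^{n}$ is a standard fact in this subject, see \cite{Sc, PeSc, Schn}. The use of full cylinders for the lower bound comes from \cite{LuWaWu}, and our Proposition \ref{P:geq} is modelled on the fixed-base counting argument of \cite[Proposition 3.1]{LuWaWu}. Correlation estimates with a summable error were used for a fixed base by Philipp \cite{Ph}. As in \cite{LuWaWu}, we finish with a local second moment argument. The only results used without proof are the Borel-Cantelli lemma, the Chung-Erd\H{o}s inequality and the Lebesgue density theorem.

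Section \ref{S:pre} describes the function $\beta\mapsto T^{n}_{\beta}x$, and Section \ref{S:full} contains the estimates for the weights. The convergent and divergent parts of Theorem \ref{T:main} are deduced in Sections \ref{S:con} and \ref{S:div}.

\section{Preliminaries}\label{S:pre}

\subsection{Notation}
We fix $x\in(0,1]$ and two numbers $a,b$ with
\begin{equation*}
    1<a<b<a^{2}.
\end{equation*}
Countably many such intervals $[a,b]$ cover $(1,+\infty)$, so it is enough to prove Theorem \ref{T:main} inside $[a,b]$. We write $X\ll Y$, or $Y\gg X$, if $X\leq CY$ for a constant $C>0$ depending only on $x$, $a$ and $b$. Intervals may be open, closed or half open, and $|J|$ is the length of the interval $J$.

\subsection{Cylinders in parameter space}
For $n\geq 0$, put
\begin{equation*}
    f_{n}(\beta)=T^{n}_{\beta}x\quad(\beta>1),\qquad Z_{n}=\{\beta>1\colon f_{n}(\beta)=0\}.
\end{equation*}
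Then $Z_{0}=\varnothing$, and $Z_{n-1}\subset Z_{n}$ because $T_{\beta}0=0$. Let
\begin{equation*}
    D_{n}=Z_{n}\setminus Z_{n-1}\qquad(n\geq 1)
\end{equation*}
be the set of zeros that first appear at time $n$.

By item $(i)$ below, $Z_{n}$ cuts $(1,+\infty)$ into intervals. We attach each point of $Z_{n}$ to the interval on its right and call the resulting intervals the {\em cylinders of order $n$}. The only cylinder of order $0$ is $(1,+\infty)$. Following \cite{DaKr, LuWu}, a cylinder of order $n$ is called {\em full} if $f_{n}$ maps it onto $[0,1)$. The next lemma is essentially known (compare \cite{PeSc, LuWu}).

\begin{lemma}\label{L:shape}
Let $n\geq 1$.

$(i)$ Every bounded set contains only finitely many points of $Z_{n}$.

$(ii)$ On each cylinder of order $n$, the function $f_{n}$ is a polynomial, and
\begin{equation}\label{E:der}
    x\beta^{n-1}\leq f'_{n}(\beta)\leq 1+\beta+\cdots+\beta^{n-1}\leq\frac{\beta^{n}}{\beta-1}.
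\end{equation}

$(iii)$ If $t\in D_{n}$, then $f_{n}(\beta)\rightarrow 1$ as $\beta\nearrow t$.
\end{lemma}
\begin{proof}
We use induction on $n$. On a cylinder $P$ of order $n-1$, the function $g(\beta)=\beta f_{n-1}(\beta)$ is a polynomial with $g'=f_{n-1}+\beta f'_{n-1}$. If $n=1$, then $g'=x$. If $n\geq 2$, then $0\leq f_{n-1}<1$ and $f'_{n-1}$ obeys the bounds of order $n-1$. In both cases $g'$ obeys the bounds in (\ref{E:der}), so $g$ is strictly increasing.

Now $f_{n}=g-\lfloor g\rfloor$ on $P$, and $D_{n}\cap P$ is the set of points where $g$ is a positive integer. These points are interior to $P$, since $g$ vanishes at the left endpoint of $P$ whenever that endpoint belongs to $P$. Only finitely many of them lie in a bounded set. The function $\lfloor g\rfloor$ is right continuous, jumps by one at each of them, and has no other jumps. This gives all three assertions.
\end{proof}

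\section{Full cylinders in parameter space}\label{S:full}

Throughout this section, $B$ denotes a subinterval of $[0,1)$. Item $(i)$ of the following lemma corresponds to \cite[Lemma 5.1]{LuWaWu}, and the case $n=k$, $B=[0,1)$ of item $(ii)$ to \cite[Proposition 4.3]{LuWaWu}.

\begin{lemma}\label{L:branch}
$(i)$ Let $Q$ be a nonempty interval contained in a cylinder of order $n\geq 1$. Then $Q\cap f_{n}^{-1}(B)$ is a (possibly empty) interval of length at most $x^{-1}(\inf Q)^{1-n}|B|$.

$(ii)$ Let $r<t$ be two points of $D_{k}$. Then for all $n\geq k$,
\begin{equation*}
    \mathcal{L}\big([r,t)\cap f_{n}^{-1}(B)\big)\geq(r-1)\,t^{-n}|B|.
\end{equation*}
\end{lemma}
\begin{proof}
Item $(i)$ follows from the lower bound in (\ref{E:der}) and the mean value theorem.

For $(ii)$, let $p\geq r$ be the largest point of $Z_{k}$ below $t$. By Lemma \ref{L:shape}, $f_{k}$ increases continuously from $0$ to $1$ on $[p,t)$; that is, $[p,t)$ is a full cylinder of order $k$. Hence $\beta^{n-k}f_{k}(\beta)$ increases from $0$ to $t^{n-k}\geq 1$ there, and maps some interval $[p,q)\subset[p,t)$ onto $[0,1)$. For $\beta\in[p,q)$, all of the numbers
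\begin{equation*}
    f_{k}(\beta),\ \beta f_{k}(\beta),\ \ldots,\ \beta^{n-k}f_{k}(\beta)
\end{equation*}
are less than $1$, and therefore $f_{n}(\beta)=\beta^{n-k}f_{k}(\beta)$. So $f_{n}$ maps $[p,q)$ onto $[0,1)$ and has no zero in $(p,q)$. Thus (\ref{E:der}) applies on $[p,q)$ and gives $f'_{n}\leq t^{n}/(r-1)$. The mean value theorem completes the proof.
\end{proof}

Let $J\subset[a,b]$ be a nonempty interval. Its {\em pieces of order $n$} are its nonempty intersections with the cylinders of order $n$. For $n,k\geq 1$, define
\begin{equation*}
    W_{n}(J)=\sum_{Q}(\inf Q)^{-n},\qquad S_{k}(J)=\sum_{i=1}^{l}t_{i}^{-k},
\end{equation*}
where $Q$ runs over the pieces of order $n$ of $J$, and $t_{0}<t_{1}<\cdots<t_{l}$ are the points of $D_{k}\cap J$. The smallest point $t_{0}$ is left out, and $S_{k}(J)=0$ if $D_{k}\cap J$ has fewer than two points.

Summing item $(i)$ of Lemma \ref{L:branch} over the pieces of $J$, we get
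\begin{equation}\label{E:up}
    \mathcal{L}\big(J\cap f_{n}^{-1}(B)\big)\ll|B|\,W_{n}(J).
\end{equation}
Summing item $(ii)$ over the disjoint intervals $[t_{i-1},t_{i})\subset J$ and using $t_{i}^{-n}\geq b^{k-n}t_{i}^{-k}$, we get
\begin{equation}\label{E:low}
    \mathcal{L}\big(J\cap f_{n}^{-1}(B)\big)\gg b^{k-n}|B|\,S_{k}(J)\qquad(1\leq k\leq n).
\end{equation}
In particular, the choice $n=k$ and $B=[0,1)$ gives
\begin{equation}\label{E:S}
    S_{k}(J)\ll|J|.
\end{equation}
The two kinds of sums are linked as follows.

\begin{proposition}\label{P:W}
Let $J\subset[a,b]$ be a nonempty interval contained in a cylinder of order $m\geq 0$, and let $s=\inf J$. For all $n\geq\max\{m,1\}$,
\begin{equation}\label{E:WS}
    W_{n}(J)\leq\sum_{k=m+1}^{n}a^{k-n}S_{k}(J)+(n-m+1)s^{-n},
\end{equation}
and consequently
\begin{equation}\label{E:W}
    W_{n}(J)\ll|J|+(n-m+1)s^{-n}.
\end{equation}
In particular, $W_{n}(J)\ll 1$ for every nonempty interval $J\subset[a,b]$ and every $n\geq 1$.
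\end{proposition}
\begin{proof}
The left endpoints of the pieces of order $n$ are $s$ and the points of $Z_{n}\cap J$ larger than $s$. None of the latter is in $Z_{m}$, so each lies in some $D_{k}$ with $m<k\leq n$. A point $t$ counted in $S_{k}(J)$ contributes at most $t^{-n}\leq a^{k-n}t^{-k}$ to $W_{n}(J)$. There remain $s$ and at most one point from each of the $n-m$ sets $D_{k}$, and each of these contributes at most $s^{-n}$. This proves (\ref{E:WS}).

Inserting (\ref{E:S}) and summing the geometric series gives (\ref{E:W}). For the last assertion, take $m=0$ and note that $(n+1)a^{-n}\ll 1$.
\end{proof}

\section{Convergent Part of Theorem \ref{T:main}}\label{S:con}

For $n\geq 1$, put
\begin{equation*}
    B_{n}=[0,1)\cap\big(x_{n}-\varphi(n),\,x_{n}+\varphi(n)\big),\qquad E_{n}=f_{n}^{-1}(B_{n}).
\end{equation*}
Since $f_{n}$ takes its values in $[0,1)$, we have $E_{x}(\{x_{n}\},\varphi)=\limsup_{n\to\infty}E_{n}$. Since $x_{n}\in[0,1]$ and $\varphi(n)\leq 1$, we also have
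\begin{equation}\label{E:B}
    \varphi(n)\leq|B_{n}|\leq 2\varphi(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}: the convergent part]
By (\ref{E:up}), (\ref{E:B}) and Proposition \ref{P:W},
\begin{equation*}
    \mathcal{L}\big([a,b]\cap E_{n}\big)\ll\varphi(n)\,W_{n}([a,b])\ll\varphi(n).
\end{equation*}
If $\sum\varphi(n)<+\infty$, the Borel-Cantelli lemma shows that $[a,b]\cap\limsup E_{n}$ is a null set.
\end{proof}

\section{Divergent Part of Theorem \ref{T:main}}\label{S:div}

We use the second moment method in the following standard form.

\begin{lemma}[Chung-Erd\H{o}s inequality, \cite{Chung}; see also {\cite[Lemma 2.3]{Ha}}]\label{L:CE}
If $A_{1},A_{2},\ldots$ are measurable subsets of a bounded interval and $\sum\mathcal{L}(A_{n})=+\infty$, then
\begin{equation*}
    \mathcal{L}\Big(\limsup_{n\to\infty}A_{n}\Big)\geq\limsup_{N\to\infty}\frac{\big(\sum_{n=1}^{N}\mathcal{L}(A_{n})\big)^{2}}{\sum_{m,n=1}^{N}\mathcal{L}(A_{m}\cap A_{n})}.
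\end{equation*}
\end{lemma}

Fix an interval $I\subset[a,b]$ of positive length and put $A_{n}=I\cap E_{n}$. We shall bound $\mathcal{L}(A_{n})$ from below and $\mathcal{L}(A_{m}\cap A_{n})$ from above. The implied constants do not depend on $I$, which will allow us to pass from positive measure to full measure.

\subsection{Lebesgue measure of the sets $A_{n}$ and $A_{m}\cap A_{n}$}

\begin{proposition}\label{P:geq}
There is an integer $n_{0}$, depending on $I$, such that
\begin{equation*}
    \mathcal{L}(A_{n})\gg\varphi(n)|I|\qquad\text{for all } n\geq n_{0}.
\end{equation*}
\end{proposition}
\begin{proof}
Applying (\ref{E:up}) with $B=[0,1)$, and then (\ref{E:WS}) with $m=0$, we find
\begin{equation*}
    |I|\ll W_{n}(I)\leq\sum_{k=1}^{n}a^{k-n}S_{k}(I)+(n+1)a^{-n}.
\end{equation*}
The last term tends to $0$, so it can be absorbed into the left side once $n\geq n_{0}$.

For such an $n$, put $\rho=\mathcal{L}(A_{n})/|B_{n}|$. We have $S_{k}(I)\ll b^{n-k}\rho$ by (\ref{E:low}), and $S_{k}(I)\ll|I|$ by (\ref{E:S}). The geometric mean of these two bounds is
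\begin{equation*}
    S_{k}(I)\ll b^{(n-k)/2}\sqrt{\rho|I|}\qquad(1\leq k\leq n).
\end{equation*}
Since $\sqrt{b}<a$, it follows that
\begin{equation*}
    |I|\ll\sqrt{\rho|I|}\,\sum_{j=0}^{\infty}\bigg(\frac{\sqrt{b}}{a}\bigg)^{j}\ll\sqrt{\rho|I|}.
\end{equation*}
Hence $\rho\gg|I|$, and (\ref{E:B}) finishes the proof.
\end{proof}

\begin{proposition}\label{P:leq}
For all $1\leq m\leq n$,
\begin{equation*}
    \mathcal{L}(A_{m}\cap A_{n})\ll\varphi(n)\Big(\mathcal{L}(A_{m})+(n-m+1)a^{m-n}\Big).
\end{equation*}
\end{proposition}
\begin{proof}
Let $Q$ be a piece of order $m$ of $I$ that meets $E_{m}$. By item $(i)$ of Lemma \ref{L:branch}, the set $J=Q\cap E_{m}$ is an interval. It lies in a cylinder of order $m$, and $(\inf J)^{-n}\leq a^{m-n}(\inf Q)^{-m}$. So (\ref{E:up}), (\ref{E:W}) and (\ref{E:B}) give
\begin{equation*}
    \mathcal{L}(J\cap E_{n})\ll\varphi(n)\Big(|J|+(n-m+1)a^{m-n}(\inf Q)^{-m}\Big).
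\end{equation*}
Now sum over $Q$. The intervals $J$ form a partition of $A_{m}$, and the weights $(\inf Q)^{-m}$ add up to at most $W_{m}(I)\ll 1$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T:main}: the divergent part]
Put
\begin{equation*}
    \Phi_{N}=\sum_{n=1}^{N}\varphi(n),\qquad M_{N}=\sum_{n=1}^{N}\mathcal{L}(A_{n}),
\end{equation*}
and suppose that $\Phi_{N}\rightarrow+\infty$. By Proposition \ref{P:geq}, we have $M_{N}\gg|I|\Phi_{N}$ for all large $N$, and in particular $M_{N}\rightarrow+\infty$. By Proposition \ref{P:leq}, for all large $N$,
\begin{equation*}
    \sum_{m,n=1}^{N}\mathcal{L}(A_{m}\cap A_{n})\ll\Phi_{N}\bigg(M_{N}+\sum_{j=0}^{\infty}(j+1)a^{-j}\bigg)\ll\Phi_{N}M_{N}.
\end{equation*}
Lemma \ref{L:CE} now yields
\begin{equation*}
    \mathcal{L}\big(I\cap E_{x}(\{x_{n}\},\varphi)\big)\gg\limsup_{N\to\infty}\frac{M_{N}}{\Phi_{N}}\gg|I|.
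\end{equation*}
This holds with one and the same constant for all intervals $I\subset[a,b]$ of positive length. Hence $(a,b)\setminus E_{x}(\{x_{n}\},\varphi)$ contains no point of density one, and by the Lebesgue density theorem it is a null set.
\end{proof}

\end{document}
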